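\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}_\xi}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ho}{\hat{\omega}}

\begin{document}

\begin{center}
\textbf{\LARGE Beyond Bounded Ratios: Diophantine Exponents and the Decay of Best Approximation Errors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lavrov recently proved two conjectures of Marnat, Moshchevitin, and Schleischitz: if the ratios $L_i/L_{i+1}$ of the best approximation errors of a totally irrational $n\times m$ matrix are bounded and $n\geq2$, then $\omega\leq m$ and $\ho\leq m^2/(m+1)$.

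We remove the boundedness hypothesis. For every totally irrational matrix with $\theta=\limsup\log L_{i+1}/\log L_i$ finite, we prove
\[
\omega\leq m\theta^m\qquad\text{and, if }n\geq2,\qquad \ho\leq\Lambda_m(\theta),
\]
where $\Lambda_m$ is an explicit piecewise algebraic function with $\Lambda_m(1)=m^2/(m+1)$. The first bound is sharp for all $m,n,\theta$. The second is sharp for all $\theta$ when $m\leq3$, and for all $m$ when $\theta\geq1.755$ or $\theta$ is close to $1$. In these cases we determine the spectra. In the remaining window the second bound is within a factor $9/8$ of the truth, and we show that it is not always attained. The proofs follow the flags of subspaces spanned by consecutive best approximations.
\end{abstract}

\section{Introduction}

Fix $m,n\geq1$, put $d=m+n$, and let $\xi$ be a real $n\times m$ matrix. With a vector $z=(\mathbf x,\mathbf y)\in\RR^m\oplus\RR^n$ we associate its height $X(z)=\|\mathbf x\|$ and its error $L(z)=\|\xi\mathbf x-\mathbf y\|$. All norms are Euclidean. Let $\cL$ be the $m$-dimensional subspace on which $L$ vanishes. We always suppose that
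\begin{equation}\label{irr}
\cL\cap\ZZ^d=\{0\}.
\end{equation}
If moreover no proper rational subspace contains $\cL$, then $\xi$ is \emph{totally irrational}.

Let $z_i\in\ZZ^d$ be a sequence of best approximations. Their heights $X_i$ increase strictly to infinity, their errors $L_i$ decrease strictly to zero, and for large $i$
\begin{equation}\label{best}
X(z)\geq X_{i+1}\quad\text{or}\quad L(z)\geq L_i\qquad\text{for every nonzero }z\in\ZZ^d.
\end{equation}
Write $x_i=\log X_i$ and $\ell_i=-\log L_i$. The ordinary and uniform exponents are
\[
\omega(\xi)=\limsup_{i\to\infty}\frac{\ell_i}{x_i},\qquad
\ho(\xi)=\liminf_{i\to\infty}\frac{\ell_i}{x_{i+1}},
\]
and both are at least $m/n$.

Marnat, Moshchevitin, and Schleischitz \cite{MMS}, continuing work of Akhunzhanov and Moshchevitin \cite{AM}, considered the conditions
\[
\text{(B)}\quad \sup_i X_{i+1}/X_i<\infty,\qquad\qquad
\text{(C)}\quad \sup_i L_i/L_{i+1}<\infty.
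\]
Their conjectures on (C) were proved by Lavrov \cite{Lav}. By \cite[Theorem~1.5]{Lav}, for $n\geq2$ the exponents $\omega$ and $\ho$ of totally irrational matrices with property (C) fill exactly the intervals
\begin{equation}\label{old}
\left[\frac mn,\,m\right]\qquad\text{and}\qquad\left[\frac mn,\,\frac{m^2}{m+1}\right].
\end{equation}
For $n=1$ both exponents equal $m$. The examples are due to the authors of \cite{MMS} and to Summerer; see \cite[Section~2]{MMS}.

We replace (C) by a quantity defined for every matrix, namely
\[
\theta(\xi)=\limsup_{i\to\infty}\frac{\log L_{i+1}}{\log L_i}\in[1,\infty].
\]
Logarithmic ratios of this kind also occur in work of Schleischitz \cite{Sch}. If $\omega(\xi)$ is finite, then $\theta(\xi)\leq\omega(\xi)/\ho(\xi)$. Condition (C) implies $\theta(\xi)=1$, but that equality only asks for $L_i/L_{i+1}=L_i^{-o(1)}$.

\medskip
\noindent\textbf{Problem:} Given $\theta\in[1,\infty)$, how large can $\omega(\xi)$ and $\ho(\xi)$ be if $\theta(\xi)\leq\theta$?
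\medskip

Put $R_k=R_k(\theta)=1+\theta+\dots+\theta^{k-1}$, with $R_0=0$. All sufficiently late tails of $(z_i)$ span the same rational subspace $V$. Set
\[
r=\dim(V\cap\cL)\leq m.
\]

\begin{theorem}\label{th:ord}
Assume \eqref{irr}, and let $\theta\geq1$. If $L_{i+1}\gg L_i^\theta$, then
\begin{equation}\label{fine}
L_iX_{i+1}^{r\theta^{r-1}}\gg1\qquad\text{and}\qquad L_iX_i^{r\theta^r}\gg1 .
\end{equation}
If $\theta(\xi)\leq\theta$, then
\[
\omega(\xi)\leq r\theta^r\leq m\theta^m\qquad\text{and}\qquad\ho(\xi)\leq R_r\leq R_m.
\]
\end{theorem}

The case $\theta=1$ contains \cite[Theorem~1.2]{Lav}. It also contains \cite[Theorem~1.3]{Lav} and extends it to proper subspaces of any dimension, because $r\leq m-1$ when $\xi$ is totally irrational and $V\neq\RR^d$.

For $n\geq2$ the uniform exponent obeys a stronger bound. Put $G=(\theta-1)\alpha+1$ and
\begin{align*}
F_1(\alpha)&=(R_m-\alpha)\Bigl(\theta+\frac1{\max(m,\alpha)}\Bigr)-\theta^{m-1},\\
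F_2(\alpha)&=(R_m-\alpha)(\alpha-1)-(\theta^{m-2}-1)G,\\
F_3(\alpha)&=R_{m-1}(R_m-\alpha)G-\theta^{m-2}\alpha(\alpha-1),
\end{align*}
where $F_2$ and $F_3$ are used only for $m\geq3$. Let $a_j$ be the largest real zero of $F_j$, and define
\[
\Lambda_m(\theta)=
\begin{cases}
a_1,& m\leq2,\\
\min\bigl(a_1,\max(a_2,a_3)\bigr),& m\geq3.
\end{cases}
\]

\begin{theorem}\label{th:unif}
Let $n\geq2$, and let $\xi$ be totally irrational with $\theta(\xi)\leq\theta$. Then
\[
\ho(\xi)\leq\Lambda_m(\theta)\leq R_m-\frac{m\theta^{m-1}}{m\theta+1}.
\]
In particular, $\theta(\xi)=1$ implies $\ho(\xi)\leq m^2/(m+1)$.
\end{theorem}

We have $\Lambda_m=a_1$ whenever $\theta\leq2$, but all three zeros are needed in general. For example, $\Lambda_3(2)=a_1\approx5.18$, $\Lambda_3(2.3)=a_2\approx6.34$, and $\Lambda_3(3)=a_3\approx9.84$.

Let $\cC^\theta_{m,n}$ be the class of totally irrational matrices with $\theta(\xi)\leq\theta$. Write $\Sigma_\omega$ and $\Sigma_{\ho}$ for the sets of values of the two exponents on a class. Consider the condition
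\begin{equation}\label{S}\tag{S}
(\theta^{m-2}-1)\Bigl(\theta-1+\frac1m\Bigr)\leq1\qquad\text{or}\qquad\theta(\theta-1)^2\geq1 .
\end{equation}
It holds for every $\theta$ if $m\leq3$. For every $m$ it holds near $\theta=1$ and for $\theta\geq1.755$.

\begin{theorem}\label{th:spec}
For $m\geq1$ and $\theta\geq1$ the spectra are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lll@{}}
\toprule
Dimensions & $\Sigma_\omega(\cC^\theta_{m,n})$ & $\Sigma_{\ho}(\cC^\theta_{m,n})$\\
\midrule
$n=1$ & $[m,\,m\theta^m]$ & $[m,\,R_m(\theta)]$\\
$n\geq2$ & $[m/n,\,m\theta^m]$ & $[m/n,\,\Lambda_m(\theta)]$, provided \eqref{S} holds\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

Condition \eqref{S} concerns only the last entry. When it fails we do not determine the exact endpoint, but we prove the following.

\begin{theorem}\label{th:window}
Let $n\geq2$. For all $m$ and $\theta$, the set $\Sigma_{\ho}(\cC^\theta_{m,n})$ contains every $\alpha$ with $m/n\leq\alpha\leq\frac89\Lambda_m(\theta)$. For $\theta=1.7$ and all large $m$, it does not contain $\Lambda_m(\theta)$.
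\end{theorem}

For $m,n\geq2$, adding (B) to (C) leaves the intervals \eqref{old} unchanged \cite{Lav}. This is special to $\theta=1$. Indeed, under (B) the first estimate in \eqref{fine} lowers the sharp bound $m\theta^m$ to $m\theta^{m-1}$.

Two cases of our uniform bounds are close to classical results. With $\omega/\ho$ in place of $\theta$, the bound $\ho\leq R_m$ for $n=1$ is the theorem of Marnat and Moshchevitin \cite{MM}, and $\ho\leq\Lambda_1=\theta/(\theta+1)$ is an inequality of Jarn\'ik \cite{Jar}. Subspaces spanned by consecutive best approximations are used in \cite{AM,MM,Mos,NPR}. From \cite[Section~6]{Lav} we take the idea of estimating $m+2$ independent vectors at a change of $(m+1)$-dimensional subspace. We do not use the block lemma or the potential of \cite{Lav}. Our examples, like those of \cite{MMS}, rest on the theorem of Das, Fishman, Simmons, and Urba\'nski \cite{DFSU}, which extends that of Roy \cite{Roy}. They are modifications of the regular graph of Schmidt and Summerer (see \cite{MM}).

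\section{General theory}

We discard finitely many best approximations, so that $x_i,\ell_i>0$, property \eqref{best} always holds, and every tail spans $V$. The directions of the $z_i$ accumulate in $V\cap\cL$, while $z_i\notin\cL$. Hence $1\leq r<\dim V$.

The notation $A\lesssim B$ means that $A\leq B+C$ once the indices involved are large. The constant $C$ may depend on $\xi$ and on fixed parameters, but not on indices, times, or subspaces.

\subsection{Covolumes}

Put $A_tz=(\mathbf x,e^t(\xi\mathbf x-\mathbf y))$ and
\[
p_i=x_i+\ell_i,\qquad q_i=x_{i+1}+\ell_i .
\]
Then $p_i<q_i<p_{i+1}$, and
\begin{equation}\label{vec}
\log\|A_tz_i\|=\max(x_i,t-\ell_i)+O(1),
\end{equation}
where the maximum equals $t-\ell_i$ for $t\geq p_i$. For a rational subspace $W$, let $h_W(t)$ be the logarithm of the covolume of $A_t(W\cap\ZZ^d)$.

\begin{lemma}\label{lem:covol}
Let $W\subseteq V$ be rational.
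\begin{enumerate}
\item[(i)] The function $h_W$ is nondecreasing. If $z_i\in W$ and $p_i\leq t\leq t'$, then $h_W(t)-t\lesssim h_W(t')-t'$.
\item[(ii)] If $z\in\ZZ^d\setminus W$, then $h_{W+\RR z}(t)\leq h_W(t)+\log\|A_tz\|$.
\item[(iii)] $h_W(q_i)\gtrsim x_{i+1}\dim W$.
\item[(iv)] $h_W(t)\gtrsim(\dim W-r)t$ for $t\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $h_W(t')-h_W(t)$ is the logarithm of the product of the singular values of $A_{t'}A_t^{-1}$ on $A_tW$. For $t'\geq t$ all of them are at least $1$. In (i) the largest is at least $\|A_{t'}z_i\|/\|A_tz_i\|\gg e^{t'-t}$. This proves (i).

Part (ii) is Hadamard's inequality. By \eqref{best}, every nonzero vector of $A_{q_i}\ZZ^d$ has length at least $X_{i+1}$, so (iii) follows from Minkowski's theorem.

For (iv), fix a complement $V'$ of $V\cap\cL$ in $V$. Since $L$ is a norm on $V'$, we have $\|A_tz\|\gg e^t\|A_0z\|$ there. Also $\dim(W\cap V')\geq\dim W-r$. Thus at least $\dim W-r$ singular values of $A_tA_0^{-1}$ on $A_0W$ are $\gg e^t$. Finally, $h_W(0)\gtrsim0$ by Minkowski's theorem.
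\end{proof}

\subsection{Flags of best approximations}

For $0\leq k<\dim V$, let $W_k(i)$ be the unique subspace of dimension $k+1$ of the form $\operatorname{span}(z_i,z_{i+1},\dots,z_j)$. Put
\[
S_k(i)=h_{W_k(i)}(q_i)-x_{i+1}.
\]
The \emph{depth} $e(i)$ is the least $k$ with $z_i\in W_k(i+1)$. Consecutive best approximations are not proportional, so $1\leq e(i)<\dim V$. From the definitions,
\begin{equation}\label{flag}
\begin{aligned}
W_k(i)&=W_k(i+1)&&\text{if }k\geq e(i),\\
W_k(i)&=\RR z_i\oplus W_{k-1}(i+1)&&\text{if }1\leq k\leq e(i).
\end{aligned}
\end{equation}
No proper subspace of $V$ contains a tail of the sequence. Hence the first line gives
\begin{equation}\label{often}
e(i)=\dim V-1\geq r\quad\text{for infinitely many }i.
\end{equation}

All our upper bounds come from the next lemma.

\begin{lemma}\label{lem:rules}
The following estimates hold.
\begin{enumerate}
\item[(a)] $S_0(i)\lesssim0$, $\;S_k(i)\gtrsim kx_{i+1}$, and $S_r(i)\gtrsim\ell_i$.
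\item[(b)] If $i\leq j$ and $e(\nu)\leq k$ for $i\leq\nu<j$, then $\ell_j-S_k(j)\lesssim\ell_i-S_k(i)$.
\item[(c)] If $1\leq k\leq e(i)$, then $S_k(i)\lesssim x_{i+1}+S_{k-1}(i+1)$.
\item[(d)] If $e(i)>r$, $j>i$, and $e(\nu)\leq r$ for $i<\nu<j$, then $S_r(j)\gtrsim\ell_j+\ell_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{vec} and Lemma~\ref{lem:covol}(ii)--(iv).

In (b) we have $W_k(i)=W_k(j)=:W$. Since $\ell_i-S_k(i)=q_i-h_W(q_i)$, and likewise for $j$, a single application of Lemma~\ref{lem:covol}(i) suffices.

For (c), put $W=W_{k-1}(i+1)$. By \eqref{flag}, \eqref{vec}, and Lemma~\ref{lem:covol}(i),(ii),
\[
S_k(i)\lesssim h_W(q_i)\leq h_W(p_{i+1})\lesssim h_W(q_{i+1})-q_{i+1}+p_{i+1}=S_{k-1}(i+1)+x_{i+1}.
\]

In (d), the space $W=W_r(j)=W_r(i+1)$ does not contain $z_i$. So $W+\RR z_i$ has dimension $r+2$, and Lemma~\ref{lem:covol}(ii),(iv) gives
\[
2q_j\lesssim h_{W+\RR z_i}(q_j)\lesssim h_W(q_j)+q_j-\ell_i. \qedhere
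\]
\end{proof}

\begin{lemma}\label{lem:down}
Suppose that $\ell_{i+1}\lesssim\theta\ell_i$. Let $1\leq k<r$ and $0\leq c\leq1$. If $S_{k+1}(i)-x_{i+1}\gtrsim\theta c\ell_i$ for all $i$, then $S_k(j)\gtrsim c\ell_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $i<j$ be the last index with $e(i)>k$. By \eqref{often} it exists for large $j$ and tends to infinity with $j$. Lemma~\ref{lem:rules}(c) gives $S_k(i+1)\gtrsim\theta c\ell_i\gtrsim c\ell_{i+1}$. Then (b) gives $S_k(j)\gtrsim c\ell_{i+1}+\ell_j-\ell_{i+1}\geq c\ell_j$.
\end{proof}

\begin{lemma}\label{lem:up}
Let $\alpha>0$ and $b=1/\alpha$. Suppose that for large $i$
\begin{equation}\label{standing}
\ell_{i+1}\leq\theta\ell_i,\qquad x_{i+1}\leq b\ell_i .
\end{equation}
Let $1\leq k\leq r$ and $\alpha\geq R_{k-1}$. Then $S_k(i)\lesssim bR_k\ell_i$ whenever $e(i)\geq k$. If $\alpha\geq R_k$, this estimate holds for all $i$.
\end{lemma}

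\begin{proof}
We use induction on $k$, starting from $S_0(i)\lesssim0$. If $e(i)\geq k$, Lemma~\ref{lem:rules}(c) gives
\[
S_k(i)\lesssim b\ell_i+bR_{k-1}\theta\ell_i=bR_k\ell_i .
\]
Now let $\alpha\geq R_k$ and let $i$ be arbitrary. Take the first $j\geq i$ with $e(j)\geq k$. By (b),
\[
\ell_i-S_k(i)\gtrsim\ell_j-S_k(j)\gtrsim(1-bR_k)\ell_j\geq(1-bR_k)\ell_i. \qedhere
\]
\end{proof}

\subsection{The function \texorpdfstring{$\Lambda_m$}{Lambda} and its properties}

From now on, whenever $\alpha>0$ is given, we write
\[
b=\frac1\alpha,\qquad\beta=\frac1{\max(m,\alpha)},\qquad g=\theta-1+\beta .
\]
In this notation
\begin{equation}\label{F1}
F_1(\alpha)=g(R_m-\alpha)-(\alpha-R_{m-1}).
\end{equation}
For $2\leq k\leq m-1$ put
\begin{equation}\label{Dk}
\begin{aligned}
D_k(\alpha)&=R_{k-1}R_{m-k}G-(\alpha-R_k)(\alpha-R_{m-k+1})\\
&=(R_m-\alpha)(\alpha-1)-(\theta-1)R_{k-1}R_{m-k}G .
\end{aligned}
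\end{equation}
The two quadratics agree because they have the same coefficients of $\alpha^2$ and $\alpha$, and the same value at $\alpha=1$. Comparing coefficients in $\theta$ gives $R_{k-1}R_{m-k}\geq R_{m-2}$. Hence
\begin{equation}\label{DF}
D_k(\alpha)\leq D_2(\alpha)=F_2(\alpha).
\end{equation}

\begin{lemma}\label{lem:Lambda}
For $\alpha>R_{m-1}$, the inequality $F_j(\alpha)\geq0$ is equivalent to $\alpha\leq a_j$. The function $\Lambda_m$ is continuous on $[1,\infty)$, and $R_{m-1}<\Lambda_m<R_m$. If $m\geq3$, then $a_2\geq R_{m-1}+\theta^{m-2}$. If $\theta\leq2$, then $\Lambda_m=a_1$.
\end{lemma}

\begin{proof}
The function $F_1$ is positive at $R_{m-1}$, strictly decreasing up to $R_m$, and negative from $R_m$ on. The functions $F_2,F_3$ are concave quadratics, with $F_3(0)>0$ and $F_2(R_{m-1})=R_{m-2}G>0$. This proves the first two assertions.

Let $m\geq3$ and $E=\theta^{m-2}(\theta-1)$. Expanding shows that
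\[
F_2(\alpha)=(R_m-\alpha)(\alpha-\theta)-E(\alpha-\theta-1).
\]
Thus $F_2(R_m-E)=E\geq0$, and $R_m-E=R_{m-1}+\theta^{m-2}$. At $\alpha=a_2$ the same identity gives $R_m-\alpha\leq E(1-b)$. Therefore
\[
F_1(a_2)\leq E(1-b)(\theta+b)-\theta^{m-1}\leq\theta^{m-1}(\theta-2),
\]
and $a_1\leq a_2$ for $\theta\leq2$.
\end{proof}

\section{Proof of Theorem \ref{th:ord}}

The hypothesis $L_{i+1}\gg L_i^\theta$ says that $\ell_{i+1}\lesssim\theta\ell_i$. We claim that
\begin{equation}\label{gamma}
S_k(i)\gtrsim\gamma_k\ell_i,\qquad\gamma_k=\frac{k}{r\theta^{r-k}}\qquad(1\leq k\leq r).
\end{equation}
For $k=r$ this is in Lemma~\ref{lem:rules}(a). If it holds for $k+1$, then (a) gives
\[
S_{k+1}(i)-x_{i+1}\gtrsim\frac{k}{k+1}S_{k+1}(i)\gtrsim\theta\gamma_k\ell_i,
\]
and Lemma~\ref{lem:down} proves it for $k$.

Since $e(i)\geq1$, parts (a) and (c) give $S_1(i)\lesssim x_{i+1}$. So the case $k=1$ of \eqref{gamma} yields
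\[
\ell_i\lesssim r\theta^{r-1}x_{i+1},\qquad\ell_{i+1}\lesssim r\theta^rx_{i+1}.
\]
This is \eqref{fine}.

By continuity, it is enough to prove the bounds for the exponents when $\theta>\theta(\xi)$. Then \eqref{fine} holds, and so $\omega(\xi)\leq r\theta^r$. If $R_r<\alpha<\ho(\xi)$, then Lemmas~\ref{lem:rules}(a) and~\ref{lem:up} give $\ell_i\lesssim S_r(i)\lesssim bR_r\ell_i$. This is impossible, because $bR_r<1$. \qed

\section{Proof of Theorem \ref{th:unif}}\label{sec:unif}

The second inequality of the theorem follows from $F_1(a_1)=0$ and $\beta\leq1/m$. For the first, Lemma~\ref{lem:Lambda} allows us to assume $\theta>\theta(\xi)$ and $\ho(\xi)>R_{m-1}$. Fix $\alpha$ with
\[
R_{m-1}<\alpha<\ho(\xi).
\]
Then \eqref{standing} holds, and we must show that $\alpha\leq\Lambda_m(\theta)$.

Theorem~\ref{th:ord} forces $r=m$, that is, $\cL\subseteq V$. By total irrationality $V=\RR^d$. As $n\geq2$, it follows from \eqref{often} that $e(i)>m$ infinitely often.

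\subsection{Blocks of small depth}

For $1\leq k\leq m$ put $c_k=\theta^{k-m}(1-bR_{m-k})\in(0,1]$. Then $c_m=1$, $c_{k+1}-b=\theta c_k$, and
\begin{equation}\label{ck}
1-c_k=b\theta^{k-m}R_{m-k}G,\qquad c_k-b=b\theta^{k-m}(\alpha-R_{m-k+1}).
\end{equation}
Since $x_{i+1}\leq b\ell_i$, Lemma~\ref{lem:down} and descending induction give
\begin{equation}\label{lower}
S_k(i)\gtrsim c_k\ell_i .
\end{equation}

\begin{lemma}\label{lem:block}
Let $1\leq k\leq m-1$ and $i\leq j$. If $e(\nu)\leq k$ for $i\leq\nu<j$, then
\[
(1-bR_k)\ell_j\lesssim\ell_j-S_k(j)\lesssim\bigl(1-\max(c_k,\gamma_k)\bigr)\ell_i .
\]
For $k=m-1$ the coefficient on the right equals $g/\theta$.
\end{lemma}

\begin{proof}
The first estimate is Lemma~\ref{lem:up}. The second combines Lemma~\ref{lem:rules}(b) with \eqref{gamma} and \eqref{lower}. Finally, $\theta c_{m-1}=1-b$ and $\theta\gamma_{m-1}=1-1/m$.
\end{proof}

\subsection{Intermediate depths}

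\begin{lemma}\label{lem:middle}
Let $2\leq k\leq m-1$. If $e(i)=k$ for infinitely many $i$, then $D_k(\alpha)\geq0$. Consequently $\alpha\leq a_2$.
\end{lemma}

\begin{proof}
For such $i$, estimate \eqref{lower} and Lemmas~\ref{lem:rules}(c) and~\ref{lem:up} give
\[
(c_k-b)\ell_i\lesssim S_k(i)-x_{i+1}\lesssim S_{k-1}(i+1)\lesssim bR_{k-1}\ell_{i+1}.
\]
Lemma~\ref{lem:block} with $j=i+1$ gives $(1-bR_k)\ell_{i+1}\lesssim(1-c_k)\ell_i$. Letting $i\to\infty$, we obtain
\[
(c_k-b)(\alpha-R_k)\leq R_{k-1}(1-c_k).
\]
By \eqref{ck} this is $D_k(\alpha)\geq0$. Now apply \eqref{DF} and Lemma~\ref{lem:Lambda}.
\end{proof}

\subsection{End of the proof}

Take a large $i$ with $e(i)>m$, and let $j>i$ be the first index with $e(j)\geq m$. Lemmas~\ref{lem:rules}(d) and~\ref{lem:up} give $\ell_j+\ell_i\lesssim S_m(j)\lesssim bR_m\ell_j$. Hence $\alpha<R_m$ and
\begin{equation}\label{trans}
\ell_i\lesssim(bR_m-1)\ell_j .
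\end{equation}
If $m=1$, then $j=i+1$. So $1\leq(b-1)\theta$, which says that $\alpha\leq\theta/(\theta+1)=a_1$.

Let $m\geq2$. All depths strictly between $i$ and $j$ are at most $m-1$. Lemma~\ref{lem:block} therefore gives
\begin{equation}\label{between}
(1-bR_{m-1})\ell_j\lesssim\frac g\theta\,\ell_{i+1}\leq g\ell_i .
\end{equation}
Together with \eqref{trans}, this yields $\alpha-R_{m-1}\leq g(R_m-\alpha)$. Thus $\alpha\leq a_1$ by \eqref{F1}.

It remains to show that $\alpha\leq a_3$ when $m\geq3$ and $\alpha>a_2$. In this case Lemma~\ref{lem:middle} shows that all depths strictly between $i$ and $j$ equal $1$. Lemma~\ref{lem:block} with $k=1$ gives $(1-b)\ell_j\lesssim\theta(1-c_1)\ell_i$. By \eqref{trans} and \eqref{ck},
\[
\alpha-1\leq\theta(1-c_1)(R_m-\alpha)=b\theta^{2-m}R_{m-1}G\,(R_m-\alpha).
\]
This is $F_3(\alpha)\geq0$. \qed

\section{Proof of Theorem \ref{th:spec}}\label{sec:spec}

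For $\theta=1$ the theorem follows from the upper bounds and the examples with property (C) recalled in the introduction. So let $\theta>1$.

\subsection{Particles and chains}

We use the following result, rewritten for the family $A_t$.

\begin{theorem}[{\cite[Theorem~4.2]{DFSU}}]\label{th:DFSU}
Let $P_1\leq\dots\leq P_d$ be continuous piecewise affine functions on $[0,\infty)$ which vanish at $0$, have slopes in $[0,1]$, and have sum $nt$. Suppose that, on each interval where $P_k<P_{k+1}$, the function $P_1+\dots+P_k$ is convex, with integer slopes between $\max(0,k-m)$ and $\min(k,n)$. Then there is $\xi\in\RR^{n\times m}$ such that, for each $k$, the logarithm of the $k$th minimum of $A_t\ZZ^d$ is $P_k(t)+O(1)$.
\end{theorem}

Consider $d$ particles which start at height $0$. At each time $m$ of them rest and $n$ rise with speed $1$. In an \emph{exchange}, a moving particle stops and releases a resting particle which is not above it. Suppose that every bounded time interval contains only finitely many exchanges. Then the ordered heights $P_k(t)$ satisfy the hypotheses of Theorem~\ref{th:DFSU}. Indeed, while $P_k<P_{k+1}$, the lowest $k$ particles remain the same, and the number of moving ones among them cannot decrease.

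The \emph{lag} of a particle is $t$ minus its height. It never decreases, and it is constant while the particle moves. The system is in the \emph{state} $(u_1,\dots,u_m;\lambda)$ if the resting heights are $u_1\leq\dots\leq u_m$ and the lowest moving particle has height $u_1$ and lag $\lambda$. The time is then $u_1+\lambda$.

An \emph{ordinary move} is given by an integer $1\leq e\leq m$ and numbers
\[
v_k\geq u_{k+1}\quad(1\leq k<e),\qquad v_e\geq u_e .
\]
It replaces $u_1,\dots,u_e$ by $v_1,\dots,v_e$, reorders the heights, and replaces $\lambda$ by
\[
\lambda'=\lambda+\sum_{k\leq e}(v_k-u_k).
\]
The particles perform it as follows. The lowest moving particle stops at $v_e$ and releases the one at $u_e$. That one stops at $v_{e-1}$ and releases the one at $u_{e-1}$, and so on. The particle at $u_1$ is released at time $u_1+\lambda'$, and it rises to the new lowest resting height $u_1'$. Thus
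\begin{equation}\label{P1}
P_1(t)=u_1\ \text{ on }[u_1+\lambda,u_1+\lambda'],\qquad
P_1(t)=t-\lambda'\ \text{ on }[u_1+\lambda',u_1'+\lambda'] .
\end{equation}

A \emph{special move} has the same data with $e=m$, and the same $\lambda'$, but the new height $v_m$ is replaced by $v_m+\lambda$. For $n\geq2$ the particles perform it approximately. When the lowest moving particle reaches $v_m$, it keeps moving, and the highest of the other moving particles makes the exchange instead. If the latter has lag $\mu$, it stops at $v_m+\lambda-\mu$. Formula \eqref{P1} is unchanged. Among the $n-1$ \emph{other lags}, those of the moving particles apart from the lowest, the smallest value $\mu$ is replaced by $\lambda$.

A \emph{chain} is a sequence of states with positive entries, joined by moves with $\lambda'\leq\theta\lambda$. The \emph{quality} of a state is $\lambda/u_1$. The \emph{full move} is the ordinary move with $e=1$ and $v_1=u_1+(\theta-1)\lambda$. It takes
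\[
H=(1,\theta,\dots,\theta^{m-1};R_m)
\]
to $\theta H$.

\begin{lemma}\label{lem:real}
Take a finite chain starting at a multiple of $H$, with no special move if $n=1$ and exactly one if $n\geq2$. Continue it indefinitely by full moves. Then there is $\xi\in\cC^\theta_{m,n}$ such that $\ho(\xi)$ is the infimum of the qualities of the states, and $\omega(\xi)$ is the supremum of $\lambda'/u_1$ over the moves.
\end{lemma}

\begin{proof}
Rescale so that the states are $\sigma_0=H,\sigma_1,\dots$, with lags $\lambda_\nu$. Let the finite chain end at $\sigma_K$. The heights created by the later full moves increase to infinity, so eventually each new height is the largest. Hence for large $\nu$ the heights of $\sigma_\nu$ have the form $w_\nu,\dots,w_{\nu+m-1}$, where $w_{\nu+m}=w_\nu+(\theta-1)\lambda_\nu$ and $\lambda_{\nu+1}=\theta\lambda_\nu$. The sequence $w_\nu-\lambda_\nu/R_m$ is then periodic, so
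\begin{equation}\label{return}
\sigma_\nu=(\lambda_\nu/R_m)H+O(1).
\end{equation}

\emph{The system.} One ordinary move brings the particles from the zero state to $H$. After that we proceed in rounds. Put $s_1=1$ and $s_{j+1}=s_j\lambda_{K+j}/R_m\geq\theta^js_j$. In round $j$ the particles perform the first $K+j$ moves of the chain from their actual state, with the increments $v_k-u_{k+1}$ and $v_e-u_e$ multiplied by $s_j$. We make one adjustment: a particle which is due to stop goes on until it is at distance at least $j$ from all resting particles. This delays it by at most $2mj$.

At the start of round $j$, let $\Delta_j$ be the maximum of the other lags and of the distance from the state to $s_jH$. An ordinary move increases the largest error in the heights by at most $2mj$. Since all heights sum to $nt$, the sum of the resting heights equals the sum of the lags of the moving particles. This controls the error in $\lambda$, and hence also the error made at the single special move. So the states in round $j$ are
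\[
s_j\sigma_\nu+O(\Delta_j+j^2)\qquad(0\leq\nu\leq K+j).
\]
The lag left behind by the special move is $O(s_j+\Delta_j+j^2)$. By \eqref{return} we get $\Delta_{j+1}\ll\Delta_j+j^2+s_j$, and therefore
\[
\Delta_{j+1}/s_{j+1}\ll\theta^{-j}(\Delta_j/s_j+1).
\]
Thus $\Delta_j/s_j\to0$. Consequently the ratios $\lambda/u_1$, $\lambda'/u_1$, $\lambda'/\lambda$ in round $j$ equal those of the chain up to a factor $1+o(1)$, uniformly in $\nu$.

\emph{Total irrationality.} Let $\xi$ be given by Theorem~\ref{th:DFSU}. Since $P_1\to\infty$, condition \eqref{irr} holds. The lags of all moving particles tend to infinity, because for $n\geq2$ the smallest is replaced in every round. Every particle moves at arbitrarily late times, so $t-P_d(t)\to\infty$. If a nonzero integer linear form vanished on $\cL$, we would have $L(z)\gg1$ for all integer $z$ outside its kernel, and hence $P_d(t)\geq t-O(1)$. So $\xi$ is totally irrational.

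\emph{The exponents.} By \eqref{best} and \eqref{vec},
\[
P_1(t)=t-\ell_i+O(1)\ \text{ on }[p_i,q_i],\qquad
P_1(t)=x_{i+1}+O(1)\ \text{ on }[q_i,p_{i+1}] .
\]
Hence the lower and upper limits of $P_1(t)/t$ are $1/(1+\omega(\xi))$ and $1/(1+\ho(\xi))$. Comparison with \eqref{P1} gives the stated exponents.

Finally, $P_1$ varies by $O(1)$ on $[q_i,p_{i+1}]$. By our adjustment, the lengths $u_1'-u_1$ of the rising pieces in \eqref{P1} tend to infinity. So for large $i$ this interval meets at most one constant piece. If it meets none, then $\ell_{i+1}-\ell_i=p_{i+1}-q_i=O(1)$. Otherwise it lies within $O(1)$ of a piece $[u_1+\lambda,u_1+\lambda']$, and $x_{i+1}=u_1+O(1)$. Then $\ell_i\gtrsim\lambda$ and $\ell_{i+1}\lesssim\lambda'$. It follows that $\theta(\xi)\leq\theta$.
\end{proof}

\subsection{Extremal chains}

Call a positive sequence $(w_k)$ \emph{slow} if $w_k\leq w_{k+1}\leq\theta w_k$ for all $k$. Its \emph{windows}
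\[
(w_k,\dots,w_{k+m-1};\,w_k+\dots+w_{k+m-1})
\]
form a chain of ordinary moves with $e=1$. Every window can be reached from a multiple of $H$ through states of no smaller quality. To see this, extend it to the left by $m-1$ terms with ratio $\theta$. Each step back divides the first term by $\theta$, and the sum by at most $\theta$.

Fix $0<\alpha\leq R_m$. Call a state \emph{capped} if $u_k\leq b\theta^{k-1}\lambda$ for all $k$. Such a state has quality at least $\alpha$. Full moves take capped states to capped states, because $b+\theta-1\leq b\theta^m$.

We say that $\alpha$ is \emph{attainable} if there is a finite chain from a window to a capped state which has exactly one special move, and in which all qualities are at least $\alpha$.

\begin{lemma}\label{lem:att}
Let $n\geq2$ and let $\alpha$ be attainable. Then $\Sigma_{\ho}(\cC^\theta_{m,n})$ contains a number which is at least $\alpha$. It also contains every $\alpha'$ with $m\leq\alpha'\leq\alpha$.
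\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:real} and the remarks above. For the second, choose $\rho\in[1,\theta]$ with $R_m(\rho)=\alpha'$. Take a slow sequence whose successive ratios are $\theta$, then $\rho$, then $\theta$, each repeated $m-1$ times. Its windows join two multiples of $H$, and their least quality is $\alpha'$. Put this chain, suitably scaled, in front of the previous one.
\end{proof}

For $\alpha>R_{m-1}$ write
\[
Z=\frac{\theta^{m-1}}{\alpha-R_{m-1}} .
\]
By \eqref{F1}, we have $Z\geq1+1/g$ exactly when $\alpha\leq a_1$, with equality at $a_1$. If $\alpha\geq m$, then
\begin{equation}\label{Zid}
\frac{\alpha g}{\alpha-R_{m-1}}=\frac{G}{\alpha-R_{m-1}}=Z+\theta-1 .
\end{equation}

\begin{lemma}\label{lem:A}
Let $m\geq2$, $\alpha>R_{m-1}$, and
\begin{equation}\label{Z}
1+1/g\leq Z\leq\theta(1+1/g).
\end{equation}
Then $\alpha$ is attainable in each of the following cases:
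\begin{enumerate}
\item[(i)] $\alpha\leq\theta+R_{m-1}$;
\item[(ii)] $m\geq3$, $\;m\leq\alpha\leq a_2$, and $Z\leq\theta^2-\theta+1$;
\item[(iii)] $\alpha\geq m$, and $\theta^N\leq Z\leq\theta^{N+1}-\theta+1$ for an integer $N\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=g/(\alpha-R_{m-1})$. Condition \eqref{Z} gives $\alpha<R_m$ and
\begin{equation}\label{top}
\theta^{m-2}\tau\leq1+g\leq\theta^{m-1}\tau .
\end{equation}
We have $\tau\geq\theta\beta$. For $\alpha\leq m$ this follows from $\tau\geq g\geq\theta/m$, and for $\alpha\geq m$ it is equivalent to $\alpha\leq R_m$. Let $N\geq1$ be least with $\tau\leq\theta^{N+1}\beta$. By \eqref{Zid}, we have $N=1$ in case (ii), and $N$ is the given integer in case (iii). The sequence
\[
w_1=\beta,\qquad w_2=\theta\beta,\qquad w_k=\theta^{k-N-2}\tau\quad(k\geq3)
\]
is slow. We claim that $T=w_1+\dots+w_m\geq1$.

In case (i), $T\geq\beta(\theta+R_{m-1})\geq1$. In case (ii), $T=bR_2+R_{m-2}\tau$, so $T\geq1$ is equivalent to $D_2(\alpha)\geq0$. In case (iii), \eqref{Zid} gives $R_{m-1}\tau=Z-b$, whence
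\[
T=\theta^{-N}Z+b(1-\theta^{-N})+(\theta b-\theta^{-N}\tau)\geq1 .
\]

For $0\leq y\leq1$ the sequence $w_k(y)=(1-y)\beta+yw_k$ is slow, and each term is nondecreasing in $y$. Put
\[
f_\nu(y)=g+w_{\nu+2}(y)+\dots+w_{\nu+m}(y).
\]
Then $f_{\nu+1}\leq\theta f_\nu$. Since $m\beta\leq1\leq T$, we have $f_0(0)\leq\theta\leq f_0(1)$. Let $y_\nu$ be the largest $y\in[0,1]$ with $f_\nu(y)\leq\theta^{\nu+1}$. Then $y_\nu\leq y_{\nu+1}$, and the numbers
\[
\lambda_\nu=f_\nu(y_\nu)=\min\bigl(\theta^{\nu+1},f_\nu(1)\bigr)
\]
satisfy $\lambda_0=\theta$ and $\lambda_{\nu+1}\leq\theta\lambda_\nu$. Also $f_N(1)=\alpha\tau\leq\theta^{N+1}$, so $y_N=1$. Define
\[
\sigma_\nu=\bigl(w_{\nu+2}(y_\nu),\dots,w_{\nu+m}(y_\nu),\,1+g;\ \lambda_\nu\bigr)\qquad(0\leq\nu\leq N).
\]
By \eqref{top}, the heights are listed in nondecreasing order.

Start from the window $(w_1(y_0),\dots,w_m(y_0);1)$, whose quality is $1/\beta\geq\alpha$. Slowness gives $w_m(y_0)-\beta\leq\theta-1$. So the special move with $v_k=w_{k+1}(y_0)$ for $k<m$ and $v_m=g$ is allowed, and it leads to $\sigma_0$. Ordinary moves with $e=m-1$ lead from $\sigma_\nu$ to $\sigma_{\nu+1}$. The last state
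\[
\sigma_N=(\tau,\theta\tau,\dots,\theta^{m-2}\tau,1+g;\,\alpha\tau)
\]
is capped by \eqref{top}.

It remains to check the qualities. We always have $\alpha w_{\nu+2}\leq\alpha\beta\theta^{\nu+1}\leq\theta^{\nu+1}$, which settles $\nu=0$. For $1\leq\nu\leq N$ we also have $w_{\nu+2}\leq\tau$, and so $f_\nu(1)=g+R_{m-1}w_{\nu+2}\geq\alpha w_{\nu+2}$. Hence $\lambda_\nu\geq\alpha w_{\nu+2}(y_\nu)$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $m\geq3$ and $R_{m-1}+\theta^{m-2}\leq\alpha\leq\min(a_3,R_m)$. Then $\alpha$ is attainable.
\end{lemma}

\begin{proof}
Here $\beta=b$. Put $w=1-bR_{m-1}$. The bounds on $\alpha$ give $b\theta^{m-2}\leq w\leq b\theta^{m-1}\leq g$. Hence $(b,b\theta,\dots,b\theta^{m-2},w;1)$ is a capped window. After $m-2$ full moves it becomes the capped state
\[
(u_1,\dots,u_m;\lambda)=(b\theta^{m-2},\,w,\,g,\theta g,\dots,\theta^{m-3}g;\ \theta^{m-2}).
\]
Define $\tau$ by
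\[
(\alpha-1)\tau=\theta^{m-1}-w=R_{m-1}g .
\]
The first equality gives $\tau\geq b\theta^{m-1}$. The second gives $\tau\geq g/\theta$, since $\alpha-1\leq\theta R_{m-1}$. Make the special move with
\[
v_1=w,\qquad v_k=\theta^{k-1}\tau\quad(2\leq k<m),\qquad v_m=(\alpha-R_{m-1})\tau .
\]
It is allowed, because $v_1=u_2$, $\;v_k\geq b\theta^k\lambda\geq u_{k+1}$ for $2\leq k<m$, and $v_m\geq\theta^{m-2}\tau\geq u_m$. The new lag is $\sum v_k=w+(\alpha-1)\tau=\theta\lambda$.

Now raise the lowest height from $w$ to $\tau$ by sufficiently short moves with $e=1$. When this height is $y\leq\tau$, the lag is $y+(\alpha-1)\tau\geq\alpha y$. We arrive at
\[
(\tau,\theta\tau,\dots,\theta^{m-2}\tau,\,v_m+\theta^{m-2};\ \alpha\tau).
\]
This state is capped exactly when $\theta^{m-2}\leq(R_m-\alpha)\tau$, which is the inequality $F_3(\alpha)\geq0$.
\end{proof}

\subsection{End of the proof}

By Theorems~\ref{th:ord} and~\ref{th:unif}, the spectra lie in the stated intervals. Note that the classes $\cC^\theta_{m,n}$ increase with $\theta$ and contain all totally irrational matrices with property (C).

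\emph{The ordinary exponent.} Make $m$ full moves from the window $(1,\dots,1;m)$. Each creates a new largest height, so it can also be written as a move with $e=m$. If $n\geq2$, make the last one special. In that last move $u_1=1$ and $\lambda'=m\theta^m$. By Lemma~\ref{lem:real} and Theorem~\ref{th:ord}, the value $m\theta^m$ is attained. Smaller values of $\theta$ and the examples with property (C) give the rest of the interval.

\emph{The uniform exponent for $n=1$.} Apply Lemma~\ref{lem:real} to the chain $H,\theta H,\dots$. This gives the value $R_m(\theta)$, and again we may decrease $\theta$.

\emph{The uniform exponent for $n\geq2$.} We first show that
\begin{equation}\label{claim}
\alpha=\Lambda_m(\theta)\text{ is attainable if \eqref{S} holds or if }\alpha\leq\theta+R_{m-1}.
\end{equation}
For $m=1$, use the special move from $(1;1)$ to $(1+\theta;\theta)$. If $m\geq3$ and $\alpha>a_2$, then $\alpha\leq a_3$, and Lemmas~\ref{lem:Lambda} and~\ref{lem:B} apply.

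In the remaining cases $\alpha\leq a_2$ if $m\geq3$, and $\alpha$ equals $a_1$ or $a_2$. Accordingly $Z=1+1/g$ or $1+1/g\leq Z\leq\theta$. So \eqref{Z} holds. The first alternative in \eqref{S} gives $(\theta^{m-2}-1)g\leq1$, and hence
\[
\alpha-R_{m-1}\leq\frac{\theta^{m-1}g}{1+g}\leq\theta .
\]
This is case (i) of Lemma~\ref{lem:A}. Suppose that (i) fails and the second alternative holds. Then $m\geq3$, $\alpha>m$, and
\[
Z\leq\max\Bigl(\theta,\,1+\frac1{\theta-1}\Bigr)\leq\theta^2-\theta+1,
\]
so case (ii) applies. This proves \eqref{claim}.

Next let $m^2/(m+1)<\alpha'\leq\min(m,\Lambda_m(\theta))$. By continuity, $\alpha'=\Lambda_m(\theta')$ for some $\theta'\in(1,\theta]$. Since $\alpha'\leq m\leq\theta'+R_{m-1}(\theta')$, we may apply \eqref{claim}, Lemma~\ref{lem:att}, and Theorem~\ref{th:unif} with $\theta'$. They show that $\alpha'$ is a value of $\ho$. Together with \eqref{old}, this gives, for every $\theta$,
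\begin{equation}\label{low}
\bigl[m/n,\ \min(m,\Lambda_m(\theta))\bigr]\subseteq\Sigma_{\ho}(\cC^\theta_{m,n}).
\end{equation}
Under \eqref{S}, the remaining values are supplied by \eqref{claim} and Lemma~\ref{lem:att}. \qed

\section{Proof of Theorem \ref{th:window}}

\subsection{The lower bound}

Write $\Lambda=\Lambda_m(\theta)$. By Section~\ref{sec:spec}, we may assume that \eqref{S} fails and that $\Lambda>\theta+R_{m-1}$. Then $m\geq4$, $1<\theta<1.755$, and $\Lambda=a_1>5$. Let $g_1,Z_1$ be the values of $g,Z$ at $\alpha=\Lambda$. We have $g_1<1$ and $Z_1=1+1/g_1>\theta$.

Let $\alpha\leq\Lambda$ be the largest number satisfying (i) or (iii) of Lemma~\ref{lem:A}. The intervals in (iii) cover $[\theta,\infty)$ apart from gaps of length $\theta-1$. Hence
\[
Z\leq Z_1+\theta-1=\theta+1/g_1 .
\]
Also $\alpha\geq\theta+R_{m-1}\geq\Lambda/\theta$, so $g\leq\theta g_1$. Therefore \eqref{Z} holds, and $\alpha$ is attainable. By \eqref{Zid},
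\[
\frac{\Lambda-\alpha}{\Lambda}=\frac{\Lambda-R_{m-1}}{\Lambda}\Bigl(1-\frac{Z_1}Z\Bigr)
\leq\frac{g_1(\theta-1)}{(\theta+1/g_1)^2}\leq\frac{\theta-1}{(\theta+1)^2}\leq\frac19 .
\]
Lemma~\ref{lem:att} and \eqref{low} now prove the first assertion.

\subsection{A case where the bound is not attained}

Suppose that for infinitely many $m$ there are $n\geq2$ and $\xi\in\cC^{1.7}_{m,n}$ with $\ho(\xi)=\Lambda_m(1.7)$. Apply Section~\ref{sec:unif} with $\theta>1.7$ and $\alpha<\ho(\xi)$, chosen so that $\theta^m\sim1.7^m$ and $\alpha\sim\ho(\xi)$ as $m\to\infty$. Since $\Lambda_m(1.7)=a_1$, we have $R_m-\alpha\sim\theta^{m-2}$. It follows that
\[
b\to0,\qquad g\to0.7,\qquad bR_{m-2}\to\frac1{2.19}<0.457,
\]
and that both $1/(bR_m-1)$ and $g/(1-bR_{m-1})$ tend to $\kappa=219/70<3.13$.

For $3\leq k\leq m-2$ we have $R_{k-1}R_{m-k}\geq R_2R_{m-3}$, by comparing coefficients. So \eqref{Dk} gives
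\[
\frac{D_k(\alpha)}{\alpha\theta^{m-3}}\leq\theta-(\theta^2-1)+o(1)<0
\]
for large $m$. By Lemma~\ref{lem:middle}, the only depths below $m$ which can occur infinitely often are $1$, $2$, and $m-1$.

For each $m$ take $i<j$ as in \eqref{trans}, so large that no other depth below $m$ occurs after $i$ and all additive constants are $o(\ell_i)$. Then \eqref{trans} and \eqref{between} force
\[
\ell_{i+1}/\ell_i\to1.7,\qquad\ell_j/\ell_i\to\kappa .
\]
By Lemma~\ref{lem:block} with $k=2$, a run of indices of depth at most $2$ multiplies $\ell$ by $1+o(1)$. Since $\kappa>1.7^2$, there must be two indices $\nu_1<\nu_2$ of depth $m-1$ between $i$ and $j$. At each such index $\nu$, Lemmas~\ref{lem:block}, \ref{lem:rules}(c), and~\ref{lem:up} give
\[
\ell_\nu-g\ell_i\lesssim S_{m-1}(\nu)\lesssim b\ell_\nu+bR_{m-2}\ell_{\nu+1}.
\]
We have $\ell_{\nu_2+1}\leq\ell_j$ and $\ell_{\nu_1+1}\leq\ell_{\nu_2}$. So for large $m$
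\[
\ell_{\nu_2}/\ell_i\leq0.7+0.457\cdot3.13<2.14,\qquad
\ell_{\nu_1}/\ell_i\leq0.7+0.457\cdot2.14<1.68 .
\]
This contradicts $\ell_{\nu_1}\geq\ell_{i+1}$. \qed

\section*{AI assistance}

The results and the text of this paper were produced by an AI model. They have not been checked independently.

\end{document}
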